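\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\widetilde{S}}
\newcommand{\E}{\widetilde{S}^{/\!/}}
\newcommand{\cw}{\mathsf{c}}
\newcommand{\rw}{\mathsf{r}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Pattern-avoiding affine permutations\\ beyond the decomposable case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Madras and Troyka enumerated decomposable classes of affine permutations. They conjectured that the bounded affine permutations avoiding a sum-indecomposable pattern have the same growth rate as the ordinary permutations avoiding it. We obtain three results on classes that are not decomposable. We count exactly the affine permutations avoiding any skew sum of two increasing patterns, which proves the two remaining formulas conjectured by Crites. We prove the growth-rate conjecture for an infinite family of patterns, and as a consequence for every sum-indecomposable pattern of size at most four except $4231$. Lastly, we show that its analogue for two patterns is false: the permutations avoiding $4231$ and $45312$ have growth rate $7.1032\ldots$, while the bounded affine permutations avoiding them have lower growth rate at least $7.1037\ldots$.
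\end{abstract}

\section{Introduction}

The enumeration of pattern-avoiding affine permutations was begun by Crites \cite{Crites}. Madras and Troyka \cite{MT1} added a boundedness condition, so that affine permutations could serve as a model of ordinary permutations with periodic boundary conditions. (Section \ref{sec-definitions} collects our notation.)

\begin{defn}
A \emph{periodic permutation of size $n$} is a bijection $\sigma\colon\Z\to\Z$ with $\sigma(i+n)=\sigma(i)+n$ for all $i$. It is \emph{affine} if $\sum_{i=1}^n(\sigma(i)-i)=0$, and \emph{bounded affine} if moreover $|\sigma(i)-i|<n$ for all $i$. For a set $R$ of patterns, $S_n(R)$, $\A_n(R)$ and $\E_n(R)$ are the sets of ordinary, affine and bounded affine permutations of size $n$ that avoid $R$.
\end{defn}

If the patterns in $R$ are sum-indecomposable, then repeating a permutation along the diagonal injects $S_n(R)$ into $\E_n(R)$. The question is whether $\E_n(R)$ can be exponentially larger. Write $L(\tau)=\lim_n|S_n(\tau)|^{1/n}$ for the Stanley--Wilf limit.

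\begin{conj}[Madras and Troyka \cite{MT1}]\label{conj}
If $\tau$ is sum-indecomposable, then $|\E_n(\tau)|^{1/n}\to L(\tau)$.
\end{conj}

An affine permutation is \emph{decomposable} if it is a diagonal shift of such a repetition. For sum-indecomposable $\tau$, Madras and Troyka proved that all $\tau$-avoiding affine permutations are decomposable exactly when $\tau$ is an increasing oscillation $1,21,231,312,2413,3142,\ldots$. For those patterns they deduced Conjecture \ref{conj} and an exact enumeration in terms of $|S_n(\tau)|$. Their second paper \cite{MT2} proves the conjecture for decreasing patterns. For other patterns, the only estimate we know of is the upper bound $3L(\tau)$ of \cite{MT1}. Li \cite{Li} has recently counted affine permutations avoiding $312$ and a second pattern; those classes are again decomposable.

Let $I_a$ and $J_a$ be the increasing and decreasing permutations of size $a$, and let $\ominus$ denote skew sum. Our first result, Theorem \ref{thm:exact}, is the formula
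\begin{equation}\label{eq:exact}
|\A_n(I_a\ominus I_b)|\;=\;\frac1k\sum_{n_1+\cdots+n_k=n}\binom{n}{n_1,\ldots,n_k}^2,\qquad k=a+b-1 .
\end{equation}
These classes are not decomposable when $a+b\ge4$. Crites conjectured formulas for the patterns $3142$, $3412$ and $4123$. The first was proved in \cite{MT1}, and the other two are the case $k=3$ of \eqref{eq:exact}.

Our second result, Theorem \ref{thm:family}, proves Conjecture \ref{conj} for
\[
\tau=\alpha\ominus J_c\ominus\gamma,\qquad \alpha,\gamma\in\{132,\,213,\,I_1,\,I_2,\,I_3,\ldots\},\quad c\ge0,
\]
provided that $c\ge1$ or one of $\alpha,\gamma$ is increasing. Together with the oscillations, this covers every sum-indecomposable pattern of size at most four except $4231$. To our knowledge it also covers every sum-indecomposable pattern whose Stanley--Wilf limit has been determined.

Our third result, Theorem \ref{thm:gap}, shows that periodic boundary conditions can change a growth rate. For the pair $R=\{4231,45312\}$ of sum-indecomposable patterns,
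\begin{equation}\label{eq:gap}
\lim_{n\to\infty}|S_n(R)|^{1/n}=7.1032\ldots\;<\;7.1037\ldots\le\liminf_{n\to\infty}|\E_n(R)|^{1/n}.
\end{equation}
Both constants are explicit algebraic numbers. Thus Conjecture \ref{conj} does not extend to sum closed classes, even those with two basis elements. We do not settle the conjecture for all single patterns, and the case $\tau=4231$ remains open.

Sections \ref{sec:boards} and \ref{sec:exact} prove \eqref{eq:exact}, Section \ref{sec:family} treats the family above, and Sections \ref{sec:codes} and \ref{sec:gap} prove \eqref{eq:gap}.

\subsection{Motivation}

The following informal picture explains why the results point in both directions. Think of an affine permutation as a segment whose two ends have been joined. If the state of an end takes only polynomially many values, then many different segments have the same ends. They can be strung together into ordinary permutations, so closing up gains nothing exponentially. This is the situation in Section \ref{sec:family}.

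In the class of \eqref{eq:gap}, an end carries a linear amount of information, which is passed along chains of local constraints. In an affine permutation a chain can close up on itself, and the number of solutions changes when it does. The class is simple enough for this effect to be computed.

\subsection{Definitions and notation}\label{sec-definitions}

We identify a permutation with its set of points $(i,\sigma(i))$, each occupying a unit cell in column $i$ and row $\sigma(i)$. It \emph{contains} $\tau$ if some of its points are in the same relative order as those of $\tau$, and \emph{avoids} $\tau$ otherwise. The directions NW, NE, SW, SE are strict unless we say ``weakly''. Two points or cells are \emph{comparable} if one is NW of the other. A \emph{left-to-right maximum} is a point with no point to its NW, and a \emph{right-to-left minimum} is one with no point to its SE. The permutation $\alpha\ominus\gamma$ consists of a copy of $\alpha$ placed NW of a copy of $\gamma$. A permutation is \emph{sum-indecomposable} if it cannot be split into two non-empty parts, one entirely NE of the other. We put $[n]=\{1,\ldots,n\}$.

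In a periodic permutation $\sigma(i)-i$ is bounded, so each NW or SE quadrant contains finitely many points. Adding a constant to $\sigma$ does not change its patterns, and exactly one constant makes it affine.

Suppose the points of a periodic permutation $\sigma$ of size $n$ are coloured red and blue periodically, with $j$ blue points per period. Let $X,Y\subseteq[n]$ be the blue columns and blue rows in $[n]$. Renumber the blue columns by consecutive integers, giving the first positive one the number $1$, and do likewise with the blue rows. The blue points then form a periodic permutation $\sigma'$ of size $j$, the \emph{blue part}. The \emph{red part} $\sigma''$ is defined in the same way, and $(X,Y,\sigma',\sigma'')$ determines $\sigma$. Either part may be empty.

Finally, let
\[
W_r(m)=\sum_{m_1+\cdots+m_r=m}\binom{m}{m_1,\ldots,m_r}^2\;\le\; r^{2m}.
\]
This is the number of pairs of words in $[r]^m$ that are rearrangements of each other. In particular $W_r(0)=1$.

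\section{Rook placements on periodic boards}\label{sec:boards}

Let $\Gamma$ be a doubly infinite path of east and north steps along the sides of cells, invariant under translation by $(m,m)$, where $m\ge1$. Its \emph{board} is the set of cells above it. A \emph{placement} is a periodic permutation of size $m$ whose points all lie in the board. It is an \emph{$r$-placement} if no vertex of $\Gamma$ has an occurrence of $I_{r+1}$ to its NW.

We count $r$-placements with Fomin's growth diagrams. We quote the facts we need from \cite[Sec.~2]{Kratt}, with the picture reflected. Vertices of the grid are labelled by partitions, and a step east or south adds at most one box. Let $e_a$ denote a box in row $a$ of a partition. Suppose that a cell has labels $\kappa$, $\lambda$, $\kappa'$ at its SW, SE and NE corners. The \emph{backward rule} gives its NW corner the label
\[
\eta=\begin{cases}
\kappa\cap\kappa'&\text{if $\kappa\ne\kappa'$ or $\kappa=\kappa'=\lambda$},\\
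\kappa-e_{a-1}&\text{if $\kappa=\kappa'=\lambda-e_a$ with $a>1$},\\
\kappa&\text{if $\kappa=\kappa'=\lambda-e_1$},
\end{cases}
\]
and puts a point in the cell in the last case only.

\begin{enumerate}[(G1)]
\item Take a set of points in distinct rows and columns of a rectangle. Label each vertex by the partition $\lambda$ for which $\lambda_1+\cdots+\lambda_i$ is the largest size of a union of $i$ decreasing sequences NW of that vertex. Then $|\lambda|$ is the number of points NW of the vertex, and the number of parts of $\lambda$ is the length of a longest increasing sequence among them. These labels and points obey the backward rule.
\item Conversely, suppose a labelling of a rectangle obeys the backward rule and is empty along the north and west sides. Then the points that the rule produces lie in distinct rows and columns, and the labelling comes from them as in (G1).
\end{enumerate}

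Running these rules on a cylinder until a residual partition remains is the method of Langer \cite{Langer}, which is related to the skew correspondence of Sagan and Stanley \cite{SS}. The additional fact we need is that the residual partition can be read directly from the boundary.

\begin{lem}\label{lem:board}
For every such path $\Gamma$ and every $r\ge0$, the number of $r$-placements is $W_r(m)$.
\end{lem}

\begin{proof}
A \emph{boundary labelling} is a periodic assignment of partitions to the vertices of $\Gamma$ in which each east step adds a box and each north step removes one. The backward rule extends it uniquely, and hence periodically, to the whole board. Labels weakly decrease going north, so they stabilize on each vertical line. The limits weakly increase going east and are periodic. They are therefore all equal to a single partition $\theta$.

By (G1), a placement gives a boundary labelling with $\theta=\varnothing$, from which it can be recovered. Conversely, if $\theta=\varnothing$, we may apply (G2) to large rectangles with SE corner on $\Gamma$. The size of the label changes by one at each step of $\Gamma$, so each column and each row receives exactly one point. Thus $r$-placements correspond to boundary labellings with $\theta=\varnothing$ whose labels have at most $r$ parts.

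Put $\delta_i(\lambda)=\lambda_i-\lambda_{i+1}$. We claim that
\begin{equation}\label{eq:theta}
\delta_i(\theta)=\min\{\delta_i(\lambda):\lambda\text{ is a label on }\Gamma\}\qquad(i\ge1).
\end{equation}
In any cell, the minimum of $\delta_i$ over $\kappa,\lambda,\kappa'$ equals its minimum over $\kappa,\eta,\kappa'$. There are three cases to check.
\begin{itemize}
\item If $\lambda\in\{\kappa,\kappa'\}$, then $\eta\in\{\kappa,\kappa'\}$.
\item If $\kappa=\lambda-e_a$ and $\kappa'=\lambda-e_b$ with $a\ne b$, then $\eta=\lambda-e_a-e_b$. For $\delta_i(\lambda)$ to be less than both $\delta_i(\kappa)$ and $\delta_i(\kappa')$ we would need $a=b=i+1$. For $\delta_i(\eta)$ to be less than both we would need $a=b=i$.
\item If $\kappa=\kappa'=\lambda-e_a$, then both minima equal $\delta_i(\kappa)-1$ when $a=i+1$, and both equal $\delta_i(\kappa)$ otherwise.
\end{itemize}
So the right side of \eqref{eq:theta} is unchanged when the path is pushed across a corner cell of its board and all translates of that cell. Finitely many such moves take $\Gamma$ to $\Gamma+(0,s)$, on which every label is $\theta$ once $s$ is large. This proves \eqref{eq:theta}.

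Now record, over one period, the rows in which boxes are added and the rows from which they are removed. This gives one of the $W_r(m)$ pairs of words in $[r]^m$ that are rearrangements of each other. Each such pair determines a closed walk in $\Z^r$ up to translation. Setting $\lambda_{r+1}=0$, exactly one translate has $\min\delta_i=0$ for every $i\in[r]$. That translate consists of partitions, and by \eqref{eq:theta} it is the only one with $\theta=\varnothing$.
\end{proof}

\section{Exact enumeration for skew sums of two increasing patterns}\label{sec:exact}

The next lemma is a periodic form of the colouring argument used by Backelin, West and Xin \cite{BWX}.

\begin{lem}\label{lem:insert}
Let $\rho$ be a non-empty pattern and let $a\ge1$. In a periodic permutation of size $n$ that avoids $I_a\ominus\rho$, colour a point red if there is an occurrence of $\rho$ to its SE, and blue otherwise. Then the blue part is non-empty and avoids $1\ominus\rho$.

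Moreover, let $X,Y\subseteq[n]$ have size $j\ge1$, and let $\sigma'$ be a periodic permutation of size $j$ avoiding $1\ominus\rho$. Then $(X,Y,\sigma')$ arises from at most $W_{a-1}(n-j)$ such permutations, with equality if $\sigma'$ contains $\rho$.
\end{lem}

\begin{proof}
Right-to-left minima are blue, and the blue part avoids $1\ominus\rho$ by definition. Any SE quadrant containing $\rho$ contains a blue $\rho$. Indeed, an occurrence with a red point can be replaced by one SE of that point, and this process stops because the quadrant is finite. In particular, if $\sigma'$ avoids $\rho$ then there are no red points, and the bound holds.

Suppose that $\sigma'$ contains $\rho$, and place its points in the columns and rows prescribed by $X$ and $Y$. The case $j=n$ is trivial, so assume $j<n$. Let $F$ be the set of cells with a blue $\rho$ to their SE. This set is periodic and closed under moving north or west. It includes all cells far above the diagonal and none far below it. Deleting the blue rows and columns therefore leaves the board of a path of period $n-j$, and the red points must form a placement on this board.

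Every placement produces the intended colouring. Each added point has a $\rho$ to its SE. A point of $\sigma'$ is outside $F$, so it has no added point to its SE, and hence no $\rho$. Finally, the resulting permutation contains $I_a\ominus\rho$ if and only if some occurrence of $I_a$ has the SE corner cell of its bounding box in $F$. Such an occurrence is red, and one exists exactly when the placement is not an $(a-1)$-placement. Now apply Lemma \ref{lem:board}.
\end{proof}

\begin{thm}\label{thm:exact}
For $a,b,n\ge1$ and $k=a+b-1$, we have $|\A_n(I_a\ominus I_b)|=W_k(n)/k$.
\end{thm}

\begin{proof}
Up to adding multiples of $n$, there are $n|\A_n(\tau)|$ periodic permutations of size $n$ avoiding $\tau$. Adding $n$ to $\sigma$ preserves $X$ and $Y$ and adds $j$ to $\sigma'$. Every non-empty periodic permutation contains $I_b$. Hence Lemma \ref{lem:insert} gives
\[
n\,|\A_n(I_a\ominus I_b)|=\sum_{j=1}^n\binom nj^2W_{a-1}(n-j)\;j\,|\A_j(1\ominus I_b)|.
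\]
Define
\[
H_{a,b}(t)=\sum_{n\ge1}n\,|\A_n(I_a\ominus I_b)|\frac{t^n}{n!^2},\qquad \Phi(t)=\sum_{n\ge0}\frac{t^n}{n!^2}.
\]
Since $\Phi^r=\sum_nW_r(n)t^n/n!^2$, the identity says that $H_{a,b}=\Phi^{a-1}H_{1,b}$. Taking inverses of permutations gives $H_{1,b}=H_{b,1}=\Phi^{b-1}H_{1,1}$. Only the identity avoids $21$, so $H_{1,1}=t\Phi'$. Therefore $H_{a,b}=t\Phi'\Phi^{k-1}=\frac tk(\Phi^k)'$, and we compare coefficients.
\end{proof}

\begin{cor}[conjectured by Crites \cite{Crites}]
$\displaystyle|\A_n(3412)|=|\A_n(4123)|=\frac13\sum_{j=0}^n\binom nj^2\binom{2j}j$. \hfill$\square$
\end{cor}

\begin{expl}
For $k=2$, Theorem \ref{thm:exact} recovers Crites's formula $|\A_n(231)|=\frac12\binom{2n}n$. For $k=4$, it shows that each of $23451$, $34512$, $45123$ and $51234$ is avoided by $1,7,64,679,\ldots$ affine permutations of sizes $1,2,3,4,\ldots$.
\end{expl}

\section{Patterns that satisfy the growth-rate conjecture}\label{sec:family}

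The blue part of a bounded affine permutation need not be bounded, so we work with a larger set. Let $P_n^K(\tau)$ consist of the $\tau$-avoiding periodic permutations of size $n$ with
\[
\bigl|\lceil\sigma(i)/n\rceil-\lceil i/n\rceil\bigr|\le K\quad\text{for all }i,
\]
and put $|P^K_0(\tau)|=1$. Then $\E_n(\tau)\subseteq P_n^1(\tau)$. The blue columns or rows in $(tn,tn+n]$ are renumbered into $(tj,tj+j]$. Hence the displayed condition passes to the blue part, and likewise to the red part, with the same $K$.

\begin{defn}
A sum-indecomposable pattern $\tau$ is \emph{tame} if $\limsup_n|P_n^K(\tau)|^{1/n}\le L(\tau)$ for every $K$.
\end{defn}

A tame pattern satisfies Conjecture \ref{conj}, because $|S_n(\tau)|\le|\E_n(\tau)|\le|P^1_n(\tau)|$. Tameness is preserved by inversion and by rotation through $180^\circ$, and $21$ is clearly tame.

We use three results on ordinary permutations. For non-empty $\alpha$, $\gamma$ and $\rho$,
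\begin{align}
L(3241)&=8,\label{eq:eight}\\
\sqrt{L(\alpha\ominus1\ominus\gamma)}&=\sqrt{L(\alpha\ominus1)}+\sqrt{L(1\ominus\gamma)},\label{eq:bona}\\
|S_n(I_a\ominus\rho)|&=|S_n(J_a\ominus\rho)|.\label{eq:bwx}
\end{align}
Up to symmetry, the first two are due to B\'ona (\cite{Bona97} and \cite[Thm.~4.2]{Bona07}; see also \cite{APV}), and the third to Backelin, West and Xin \cite{BWX}. From \eqref{eq:bwx} and repeated use of \eqref{eq:bona} with $\alpha=1$, we get
\begin{equation}\label{eq:Ia}
\sqrt{L(I_a\ominus\rho)}=a-1+\sqrt{L(1\ominus\rho)}.
\end{equation}

Part (b) of the next lemma adapts the usual upper bound for merges \cite{Bona07,CJS}.

\begin{lem}\label{lem:closure}
Let $\alpha$, $\gamma$ and $\rho$ be non-empty patterns.
\begin{enumerate}[(a)]
\item If $1\ominus\rho$ is tame, then so is $I_a\ominus\rho$ for every $a\ge1$.
\item If $\alpha\ominus1$ and $1\ominus\gamma$ are tame, then so is $\alpha\ominus1\ominus\gamma$.
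\end{enumerate}
\end{lem}

\begin{proof}
For (a), Lemma \ref{lem:insert} gives
\[
|P_n^K(I_a\ominus\rho)|\le\sum_j\binom nj^2(a-1)^{2(n-j)}\,|P_j^K(1\ominus\rho)|.
\]
For (b), colour a point blue if it has an occurrence of $\alpha$ to its NW, and red otherwise. The red part avoids $\alpha\ominus1$ and the blue part avoids $1\ominus\gamma$, so
\[
|P_n^K(\alpha\ominus1\ominus\gamma)|\le\sum_j\binom nj^2|P^K_{n-j}(\alpha\ominus1)|\,|P_j^K(1\ominus\gamma)|.
\]
If $\tau$ is tame, then $|P_j^K(\tau)|=O(v^{2j})$ for every $v>\sqrt{L(\tau)}$. Since $\sum_j\binom nj^2u^{2(n-j)}v^{2j}\le(u+v)^{2n}$, the two claims follow from \eqref{eq:Ia} and \eqref{eq:bona}.
\end{proof}

\begin{lem}\label{lem:3241}
For each $K$ we have $|P_n^K(3241)|=O(n^38^n)$. Hence $3241$ is tame.
\end{lem}

\begin{proof}
Let $\Omega_{n,h}$ be the set of elements of $S_{n+h}(3241)$ whose leftmost $h$ points are increasing and whose top $h$ points are increasing. Given $\omega\in\Omega_{n,h}$ and $\omega'\in\Omega_{n',h}$, identify the top $h$ points of $\omega$ with the leftmost $h$ points of $\omega'$. Put the other points of $\omega$ below all of $\omega'$, and the other points of $\omega'$ to the right of all of $\omega$. In the result, the leftmost $n+h$ points form $\omega$ and the top $n'+h$ points form $\omega'$.

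The last point of an occurrence of $3241$ is its rightmost and lowest. If that point lies in $\omega$ then so does the whole occurrence, and the same holds for $\omega'$. We have thus injected $\Omega_{n,h}\times\Omega_{n',h}$ into $\Omega_{n+n',h}$. It follows that $|\Omega_{n,h}|^k\le|S_{kn+h}(3241)|$ for all $k$, and \eqref{eq:eight} gives $|\Omega_{n,h}|\le8^n$.

Now let $\sigma\in P_n^K(3241)$. Choose a left-to-right maximum $p$ with column in $[n]$, and let $q$ be the lowest point weakly to the right of $p$. Translate $\sigma$ so that $p$ is in column $1$ and $q$ is in row $1$. There are $O(n^2)$ possible translations. Every point in a positive column is now in a positive row. Let $h$ be the number of points with non-positive column and positive row. These points lie below $p$ and above $q$, so $h=O(n)$. They are increasing, since a decreasing pair would form $3241$ with $p$ and $q$.

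Consider the $n+h$ points with column at most $n$ and positive row. The leftmost $h$ are those just described. The top $h$ are their translates by $(n,n)$, and the other $n$ occupy rows $1,\ldots,n$. So their pattern belongs to $\Omega_{n,h}$. The pattern determines all their rows, working upwards, because the $i$th of the top $h$ points lies exactly $n$ rows above the $i$th point from the left. It therefore determines the translated permutation.
\end{proof}

\begin{thm}\label{thm:family}
Let $\alpha,\gamma\in\{132,213,I_1,I_2,\ldots\}$ and $c\ge0$. Assume that $c\ge1$ or that one of $\alpha,\gamma$ is increasing. Then $\tau=\alpha\ominus J_c\ominus\gamma$ is tame, and
\[
\lim_{n\to\infty}|\E_n(\tau)|^{1/n}=L(\tau)=\bigl(w(\alpha)+w(\gamma)+c-1\bigr)^2,
\]
where $w(I_a)=a$ and $w(132)=w(213)=\sqrt8$.
\end{thm}

\begin{proof}
The pattern $I_a\ominus1$ is tame by Lemma \ref{lem:closure}(a), and $213\ominus1$ is tame by Lemma \ref{lem:3241}. By symmetry, $\alpha\ominus1$ and $1\ominus\gamma$ are tame for all the permitted $\alpha$ and $\gamma$, with limits $w(\alpha)^2$ and $w(\gamma)^2$.

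If $c=0$, we may assume by inversion that $\alpha$ is increasing, and apply Lemma \ref{lem:closure}(a) and \eqref{eq:Ia}. If $c\ge1$, then $c-1$ applications of Lemma \ref{lem:closure}(b) with the tame pattern $1\ominus1$ show that $J_c\ominus\gamma$ is tame. One more application, with $\alpha\ominus1$, gives $\tau$. The value of $L(\tau)$ follows from \eqref{eq:bona}.
\end{proof}

\begin{cor}
Conjecture \ref{conj} holds for every sum-indecomposable pattern of size at most four, with the possible exception of $4231$.
\end{cor}

\begin{proof}
The pattern $1$ is trivial, and $2413$ and $3142$ are oscillations, covered by \cite{MT1}. Theorem \ref{thm:family} covers $21$, $231$, $312$, $321$, $2341$, $2431$, $3241$, $3412$, $3421$, $4123$, $4132$, $4213$, $4312$ and $4321$.
\end{proof}

\section{Enumeration of codes}\label{sec:codes}

This section counts certain marked pairs of words, which will describe the columns and rows of a two-coloured permutation. B\'ona \cite{Bona14} used pairs of decorated words with a forbidden factor to bound $L(4231)$, and Brignall \cite{Brignall} has refined that approach. Our decorations sit on the gaps between letters, which makes an exact count possible.

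\begin{defn}
A \emph{code} of size $a+b$ consists of two words $\cw$ and $\rw$, each with $a$ letters $U$ and $b$ letters $D$, together with partitions of $[a]$ and of $[b]$ into intervals. In each word, these partitions divide the $U$'s into \emph{upper groups} and the $D$'s into \emph{lower groups}. We require that no upper group and lower group together contain the subsequence $UDUD$ in $\cw$, or the subsequence $DUDU$ in $\rw$.

A code is \emph{proper} if $\cw$ has the form $U\cdots D$ and $\rw$ has the form $D\cdots U$. It is \emph{dominant} if each prefix of $\cw$ has at least as many $U$'s as the prefix of $\rw$ of the same length. It is \emph{strictly dominant} if it has size at least $2$ and this inequality is strict for all non-empty proper prefixes.
\end{defn}

For $0<i<a$, \emph{upper gap} $i$ lies between the $i$th and $(i+1)$st $U$. It is \emph{marked} if these two letters are in the same group. Lower gaps are defined likewise. Draw each word as a path from $(0,0)$ to $(a,b)$, with $U$ east and $D$ north. Let $M_\cw$ be the set of $DU$ corners of $\cw$, and $M_\rw$ the set of $UD$ corners of $\rw$. We say that such a corner $(i,j)$, with $0<i<a$ and $0<j<b$, \emph{links} upper gap $i$ to lower gap $j$. Between the middle two letters of a forbidden subsequence there is a corner linking two marked gaps. Conversely, such a corner gives a forbidden subsequence. So the requirement on a code is that no two linked gaps are both marked.

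A proper code is determined by $a$, $b$, its marks, and the sets $M_\cw$ and $M_\rw$. These sets can be any two \emph{chains} in $[a-1]\times[b-1]$, meaning sets that increase strictly in both coordinates. Let $Z(x)$ and $Z_+(x)$ count proper codes and strictly dominant codes by their number $a+b-2$ of gaps.

Strictly dominant codes are proper, and a proper code is strictly dominant if and only if
\begin{equation}\label{eq:positive}
\text{no element of $M_\rw$ is weakly SE of an element of $M_\cw$.}
\end{equation}
Indeed, if it is not strictly dominant then the two paths share a vertex in the interior of the rectangle. That vertex has an element of $M_\cw$ weakly to its NW and an element of $M_\rw$ weakly to its SE. Conversely, if $(i',j')\in M_\rw$ is weakly SE of $(i,j)\in M_\cw$, then strictness fails for the prefixes of length $i+j'$.

The next proof is a weighted variant of the classical correspondences between parallelogram polyominoes, trees and heaps of segments; compare \cite{BMV}.

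\begin{lem}\label{lem:forest}
Let $T(x)$ count, by vertices, the plane forests in which some vertices are marked, but never a vertex together with its first child. Put $y=xT(x)$. Then
\begin{equation}\label{eq:y}
x=\frac y{1+y}-y^2\qquad\text{and}\qquad Z_+(x)=T(x)^2=\frac{y^2}{x^2}.
\end{equation}
\end{lem}

\begin{proof}
Trees with unmarked root are counted by $xT=y$, and trees with marked root by $x(1+yT)=x+y^2$. Hence $T=1/(1-y-x-y^2)$, which rearranges to the first equation.

Given a proper code, define the \emph{parent} $g(i)$ of upper gap $i$ to be the largest $j$ such that $(i_0,j)\in M_\cw$ for some $i_0\le i$. Define the parent $f(j)$ of lower gap $j$ to be the largest $i$ such that $(i,j_0)\in M_\rw$ for some $j_0\le j$. If there is no such link, the value is $0$ and the gap is a root. Pairs of chains correspond in this way to pairs of weakly increasing maps $f,g$, and the links join each parent to its first child.

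Since $f\circ g$ is weakly increasing, any cycle of the parent relation has the form $g(i)=j$, $f(j)=i$, and this violates \eqref{eq:positive}. Conversely, a violation of \eqref{eq:positive} gives an $i\ge1$ with $f(g(i))\ge i$. The ancestors of this gap never reach a root, so there is a cycle. Thus the strictly dominant codes are those whose gaps form two plane forests, one with upper roots and one with lower roots.

Each pair of forests arises exactly once. Monotonicity forces the upper gaps to be numbered by depth and then from left to right, and likewise the lower gaps, and this numbering does make $f$ and $g$ weakly increasing. Hence $Z_+=T^2$.
\end{proof}

\begin{lem}\label{lem:Z}
$\displaystyle\frac1{Z(x)}=\frac{2x^2}{y^2}-(1-4x+x^2)$.
\end{lem}

\begin{proof}
Form a graph on the disjoint union of $M_\cw$ and $M_\rw$ by joining two elements when neither is NE of the other. This is the incomparability graph of a partial order, so its components are linearly ordered, each entirely NE of the one before. Every edge joins $M_\cw$ to $M_\rw$.

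A pair of coincident elements is a component by itself. Call any other edge \emph{positive} if its end in $M_\rw$ is weakly NW of its end in $M_\cw$, and \emph{negative} if it is weakly SE. Adjacent edges have the same sign, because $M_\cw$ and $M_\rw$ are chains. So every component is a single link, a coincident pair, positive, or negative.

Assign to each component the gaps in the range of its bounding rectangle, with their marks. A single link has two gaps and three permitted markings, and may belong to either chain, for a total weight of $6x^2$. A coincident pair has weight $3x^2$. Exchanging the two chains shows that positive and negative components have the same generating function $Q$. The remaining upper and lower gaps before, between and after the components are marked freely, giving a factor $(1-2x)^{-2}$ at each position. By \eqref{eq:positive}, strict dominance excludes exactly the coincident pairs and the negative components. Therefore
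\[
\frac1Z=(1-2x)^2-9x^2-2Q,\qquad\frac1{Z_+}=(1-2x)^2-6x^2-Q.
\]
Eliminate $Q$ and use Lemma \ref{lem:forest}.
\end{proof}

Equation \eqref{eq:y} can be written as $y=x\phi(y)$, where $\phi(y)=(1+y)/(1-y-y^2)$ has positive coefficients. Let $y_0=0.29715\ldots$ be the positive root of $2y(1+y)^2=1$, which is where $y/\phi(y)$ has its maximum. By the standard theory of such equations \cite[Thm.~VI.6]{FS}, the series $y(x)$ has radius of convergence
\[
x_0=\frac{y_0}{1+y_0}-y_0^2=0.14078\ldots,
\]
and $y(x_0)=y_0$. The right side of Lemma \ref{lem:Z} is continuous on $[0,x_0]$. It equals $1$ at $x=0$, while at $x=x_0$ it equals
\[
0.4488\ldots-0.4566\ldots<0 .
\]
Its least positive zero $x_1$ therefore satisfies $x_1<x_0$. Numerically $x_1=0.14077\ldots$. We set
\begin{equation}\label{eq:munu}
\mu=1/x_0=7.1032\ldots\;<\;\nu=1/x_1=7.1037\ldots.
\end{equation}
Eliminating $y_0$ shows that $5\mu^3-36\mu^2+4\mu-4=0$.

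\begin{prop}\label{prop:codes}
\begin{enumerate}[(a)]
\item The number $d_n$ of proper codes of size $n$ satisfies $\limsup_nd_n^{1/n}\ge\nu$.
\item The number of dominant codes of size $n$ is $O(\mu^n)$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) holds because $Z$ has a pole at $x_1$. For (b), cut a dominant code wherever the two prefixes have equally many $U$'s. Each piece is a single $U$, a single $D$, or a strictly dominant code. To recover the code, it suffices to record the marks on the gaps that follow the last $U$ and the last $D$ of each piece. The generating function is thus bounded coefficientwise by $1/(1-4x-4y^2)$. This series converges at $x_0$, because $4(x_0+y_0^2)=4y_0/(1+y_0)<1$.
\end{proof}

\section{A class whose growth rate increases}\label{sec:gap}

Throughout this section $R=\{4231,45312\}$. We read columns from left to right and rows from bottom to top.

\subsection{Lower bounds}

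Our constructions use the staircase shape, and the forbidden crossing between neighbouring cells, from the work of Bevan, Brignall, Elvey Price and Pantone \cite{BBEP} on the reverse pattern $1324$. A set of points is \emph{layered} if it is a sequence of decreasing sets, its \emph{layers}, each NE of the one before.

\begin{lem}\label{lem:stair}
Suppose that an ordinary or periodic permutation is divided into a layered set of upper points ($U$) and a layered set of lower points ($D$), with no lower point NW of an upper point. Suppose also that no upper layer and lower layer together contain $UDUD$ in column order or $DUDU$ in row order. Then the permutation avoids $R$.
\end{lem}

\begin{proof}
Layered sets avoid $231$ and $312$. In an occurrence of $45312$, if the $3$ is upper then $453$ is an upper $231$, and if the $3$ is lower then $312$ is lower. In an occurrence of $4231$, if the $2$ and $3$ are both upper then so is $423$, and if both are lower then so is $231$. Otherwise the $4$ and one of them lie in an upper layer, while the $1$ and the other lie in a lower layer. This gives $UDUD$ in column order if the $3$ is upper, and $DUDU$ in row order if the $2$ is upper.
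\end{proof}

\begin{prop}\label{prop:lower}
$\liminf_n|\E_n(R)|^{1/n}\ge\nu$ and $\lim_n|S_n(R)|^{1/n}\ge\mu$.
\end{prop}

\begin{proof}
Take a code of size $n=a+b$. Place a layered set of lower points, with layers given by the lower groups, in the columns where $\cw$ has a $D$ and the rows where $\rw$ has a $D$. Place upper points in the same way using the $U$'s, and then raise them by $n$. Extend periodically. No lower point is NW of an upper point, so Lemma \ref{lem:stair} applies. Subtracting $a$ from all values gives an element $\sigma$ of $\A_n(R)$, and $\sigma$ and $a$ together determine the code.

Fix $N\ge2$. Concatenate $\lfloor n/N\rfloor$ proper codes of size $N$, and then enough codes of size $1$ to reach size $n$, keeping all groups separate. For the resulting code, $\sigma(i)-i$ differs by less than $N$ from $-a$ or from $b$. When $n$ is large we have $a,b\ge N$, so $\sigma$ is bounded. Hence $|\E_n(R)|\ge d_N^{\lfloor n/N\rfloor}/(n+1)$, and the first claim follows from Proposition \ref{prop:codes}(a).

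The limit in the second claim exists because $|S_n(R)|$ is supermultiplicative. Let $t_N=[x^N]T(x)$, and juxtapose $k$ marked forests with $N$ vertices each. For $0\le\ell<N$, regard the vertices of depth $\ell$ as the gaps of a layered permutation $C_\ell$, with marked gaps lying inside layers. Thus $C_\ell$ has one more point than there are vertices of depth $\ell$. In a coarse grid, put $C_{2s}$ in position $(s,s)$ as lower points, and $C_{2s+1}$ in position $(s,s+1)$ as upper points.

The edges from vertices of depth $\ell$ to their first children form a chain of links. Interleave $C_\ell$ and $C_{\ell+1}$ according to the word with these links, of the form $U\cdots D$ if they share columns and $D\cdots U$ if they share rows. Lemma \ref{lem:stair} shows that the result avoids $R$. Together with the sizes of the $C_\ell$, it determines the forests. So $|S_{kN+N}(R)|\ge t_N^k/(kN+1)^N$. Letting $k\to\infty$ shows that the growth rate is at least $t_N^{1/N}$, and $\limsup_Nt_N^{1/N}=\mu$.
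\end{proof}

\subsection{The upper bound}

We now inject $S_n(R)$ into the set of dominant codes. Since an element of $S_n(R)$ need not have the form described in Lemma \ref{lem:stair}, we first allow more general pieces than layers.

\begin{defn}
A \emph{block structure} on a permutation is a partition of its points into \emph{upper blocks} and \emph{lower blocks} such that:
\begin{enumerate}[(B1)]
\item of any two upper blocks, one is entirely NE of the other, and likewise for lower blocks;
\item each upper block has a \emph{root} NW of all its other points, and each lower block has a \emph{root} SE of all its other points;
\item no lower point is NW of an upper point.
\end{enumerate}
The \emph{box} of a block is its bounding rectangle. Two sets of points \emph{meet} if a point of one is comparable with a point of the other.
\end{defn}

Inversion preserves $R$ and exchanges the roles of upper and lower. We use this symmetry freely.

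\begin{lem}\label{lem:blocks}
Every $\pi\in S_n(R)$ has a block structure with the following properties, where $A$ ranges over upper blocks and $B$ over lower blocks.
\begin{enumerate}[(a)]
\item The points of $A\cup B$ contain neither $ABAB$ in column order nor $BABA$ in row order.
\item The boxes are pairwise disjoint, and no cell of the box of $B$ is NW of a cell of the box of $A$.
\item No one-point block meets exactly one other block.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that some block structure exists. Call a point lower if exactly one right-to-left minimum is weakly SE of it, and group the lower points according to that minimum. Any other point has two right-to-left minima to its SE. Since $\pi$ avoids $45312$, it has exactly one left-to-right maximum weakly to its NW. Call such points upper, and group them according to that maximum. Then (B3) is clear, and (B2) follows. For (B1), let $p,p'$ be lower points belonging to minima $z,z'$, with $z$ SW of $z'$. Since $p$ is not NW of $z'$, it is below $z'$, and hence below $p'$. Since $p'$ is not NW of $z$, it is to the right of $z$, and hence of $p$. The argument for upper blocks is symmetric.

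Now choose a block structure with as few blocks as possible. Let $m$ and $z$ denote the roots of $A$ and $B$.

(a) By (B3), the middle two points of either forbidden arrangement form an increasing pair. Both are SE of $m$ and NW of $z$, which gives an occurrence of $4231$.

(b) Suppose the boxes of $A$ and $B$ intersect, so that their column ranges overlap and their row ranges overlap.

Assume first that the leftmost point of $A\cup B$ is in $B$. By (B3) it is below all of $A$, so the row order contains $BAB$. By (a), the top point of $A\cup B$ is in $B$, and by (B3) it is to the right of all of $A$. Thus $A$ lies in the box of $B$.

Assume instead that the leftmost point is in $A$. Then the column order contains $ABA$. By (a), the rightmost point is in $A$, and by (B3) it is above all of $B$. So the row order contains $ABA$, and by (a) the lowest point is in $A$. Thus $B$ lies in the box of $A$.

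In either case, absorb the inner block into the outer one. This preserves (B1) and (B2). It also preserves (B3), because the inner block met no other block of its own kind. This contradicts minimality, so the boxes are disjoint.

If a cell of the box of $B$ were NW of a cell of the box of $A$, then $B$ would be neither entirely below $A$ nor entirely to its right. By disjointness, $B$ would be entirely to the left of $A$ or entirely above it. Either alternative contradicts (B3).

(c) Suppose that the lower block $\{z\}$ meets only $A$. Then $z$ is SE of a point of $A$, and so SE of $m$. An upper block NE of $A$ lies above $z$ and does not meet $\{z\}$, so it is NE of $z$. Similarly, an upper block SW of $A$ is SW of $z$. Hence $z$ can be absorbed into $A$, contradicting minimality. The case of an upper block is symmetric.
\end{proof}

The rearrangement in the next proof is a variant of the Simion--Schmidt bijection \cite{SimS}.

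\begin{prop}\label{prop:inject}
There is an injection from $S_n(R)$ into the set of dominant codes of size $n$.
\end{prop}

\begin{proof}
For each $\pi\in S_n(R)$, fix a block structure as in Lemma \ref{lem:blocks}.

\smallskip
\emph{Rearranging a block.} Let $B$ be a lower block with $k$ points, and number its own columns and rows from $1$ to $k$. Its root is $(k,1)$, so $B$ avoids $312$ because $\pi$ avoids $4231$. Let $(u_1,v_1),\ldots,(u_e,v_e)$ be the left-to-right maxima of $B$, so that $u_1=1$ and $v_e=k$. They determine $B$, since in a $312$-avoider each other entry is the largest unused value below the current maximum. For $t<e$, the first $u_{t+1}-1$ values lie in $[2,v_t]$, so $v_t\ge u_{t+1}$.

Replace $B$ by the increasing sequence of \emph{new} points
\[
(u_{t+1}-1,\;v_t+1),\qquad 1\le t<e,
\]
together with an increasing sequence of \emph{old} points in the remaining rows and columns of $B$. The bottom row and the last column contain old points. If $k\ge2$ then $e<k$, so there are at least two old points. Each new point is above the diagonal of $B$, so it has more old points below it than to its left. It therefore has an old point to its SE and none to its NW.

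Rearrange the upper blocks in the symmetric way. Colour each old point upper or lower according to its block, and give each new point the opposite colour. Call the resulting coloured permutation $\pi^*$.

\smallskip
\emph{A new point is comparable with no cell in the box of another block.} Let $w$ be a new point of a lower block $B$. For the boxes of other lower blocks, the claim follows from (B1). Let $A$ be an upper block. By Lemma \ref{lem:blocks}(b), $w$ is not NW of a cell of its box. If $w$ were SE of such a cell, it would be SE of the root $m$ of $A$. In $\pi$, the point $p$ in the column of $w$ lies below $w$, and the point $q$ in the row of $w$ lies to the right of $w$. Both belong to $B$, and neither is its root $z$. Then $m,p,q,z$ would form $4231$. This proves the claim.

With (B1) and Lemma \ref{lem:blocks}(b), the claim shows that each colour class of $\pi^*$ is increasing, and that no lower point of $\pi^*$ is NW of an upper point.

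\smallskip
\emph{The code.} Let $\cw$ and $\rw$ list the colours of $\pi^*$ by column and by row. Let the old points of each block form a group, and let each new point form a group by itself. A group is an interval of its colour class, since the classes are increasing and the boxes are disjoint. A group with two or more points uses only the rows and columns of one block of its own colour. So Lemma \ref{lem:blocks}(a) shows that we have a code.

To see that it is dominant, fix $t$. Let $G$ be the set of points of $\pi^*$ with column at most $t$ and row greater than $t$. Let $G'$ be the set with column greater than $t$ and row at most $t$. We need $G$ to have at least as many upper points as $G'$. This holds because $|G|=|G'|$, and all of $G$ is upper if any point of $G'$ is.

\smallskip
\emph{Recovering $\pi$.} The code determines $\pi^*$ with its colours and groups. We claim that the new points are exactly the one-point groups that meet exactly one other group. A new point has this property, since the only group it meets consists of the old points of its own block.

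Any other one-point group is a one-point block of $\pi$, say an upper block $\{m\}$. It meets no new point and no other upper group. In $\pi$, it meets a lower block $B$ if and only if $m$ is NW of the root of $B$, which is the SE corner of the box. The same condition characterizes when it meets the old points of $B$. Indeed, if the condition holds, then $m$ is to the left of the box or above it, so $m$ is NW of the old point in the bottom row or of the one in the last column. The converse is immediate. By Lemma \ref{lem:blocks}(c), $\{m\}$ does not meet exactly one other group.

We can therefore identify the new points and the block to which each belongs. This gives the rows and columns of every block, and the extremal points that determine it. Hence the code determines $\pi$.
\end{proof}

\begin{thm}\label{thm:gap}
With $\mu$ and $\nu$ as in \eqref{eq:munu},
\[
\lim_{n\to\infty}|S_n(4231,45312)|^{1/n}=\mu\;<\;\nu\le\liminf_{n\to\infty}|\E_n(4231,45312)|^{1/n}.
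\]
\end{thm}

\begin{proof}
Propositions \ref{prop:inject} and \ref{prop:codes}(b) give $|S_n(R)|=O(\mu^n)$. The rest is Proposition \ref{prop:lower} and \eqref{eq:munu}.
\end{proof}

\begin{rem}
The exponential surplus in Theorem \ref{thm:gap} comes from the crossing restriction imposed by $4231$; the pattern $45312$ serves to keep the count tractable. This gives some reason to doubt Conjecture \ref{conj} for $\tau=4231$, but our argument does not decide that case.
\end{rem}

\begin{thebibliography}{99}

\bibitem{APV} M. Albert, J. Pantone and V. Vatter, On the growth of merges and staircases of permutation classes, arXiv:1608.06969.

\bibitem{BWX} J. Backelin, J. West and G. Xin, Wilf-equivalence for singleton classes, \emph{Adv. in Appl. Math.} 38 (2007), 133--148.

\bibitem{BBEP} D. Bevan, R. Brignall, A. Elvey Price and J. Pantone, A structural characterisation of Av(1324) and new bounds on its growth rate, \emph{European J. Combin.} 88 (2020); arXiv:1711.10325.

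\bibitem{Bona97} M. B\'ona, Exact enumeration of 1342-avoiding permutations: a close link with labeled trees and planar maps, \emph{J. Combin. Theory Ser. A} 80 (1997), 257--272.

\bibitem{Bona07} M. B\'ona, New records in Stanley--Wilf limits, \emph{European J. Combin.} 28 (2007), 75--85.

\bibitem{Bona14} M. B\'ona, A new upper bound for 1324-avoiding permutations, \emph{Combin. Probab. Comput.} 23 (2014), 717--724.

\bibitem{BMV} M. Bousquet-M\'elou and X. G. Viennot, Empilements de segments et $q$-\'enum\'eration de polyominos convexes dirig\'es, \emph{J. Combin. Theory Ser. A} 60 (1992), 196--224.

\bibitem{Brignall} R. Brignall, Shuffle automata and the growth of 1324-avoiding permutations, arXiv:2610.02535.

\bibitem{CJS} A. Claesson, V. Jel\'inek and E. Steingr\'imsson, Upper bounds for the Stanley--Wilf limit of 1324 and other layered patterns, \emph{J. Combin. Theory Ser. A} 119 (2012), 1680--1691.

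\bibitem{Crites} A. Crites, Enumerating pattern avoidance for affine permutations, \emph{Electron. J. Combin.} 17 (2010), R127.

\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{Kratt} C. Krattenthaler, Growth diagrams, and increasing and decreasing chains in fillings of Ferrers shapes, \emph{Adv. in Appl. Math.} 37 (2006), 404--431.

\bibitem{Langer} R. Langer, Enumeration of cylindric plane partitions, Part II, arXiv:1209.1807.

\bibitem{Li} S. J. Li, Enumerating pattern-avoiding translation-invariant total orders, arXiv:2609.25656.

\bibitem{MT1} N. Madras and J. M. Troyka, Bounded affine permutations I. Pattern avoidance and enumeration, \emph{Discrete Math. Theor. Comput. Sci.} 22:2 (2021), \#1; arXiv:2003.00267.

\bibitem{MT2} N. Madras and J. M. Troyka, Bounded affine permutations II. Avoidance of decreasing patterns, arXiv:2008.06406.

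\bibitem{SS} B. E. Sagan and R. P. Stanley, Robinson--Schensted algorithms for skew tableaux, \emph{J. Combin. Theory Ser. A} 55 (1990), 161--193.

\bibitem{SimS} R. Simion and F. W. Schmidt, Restricted permutations, \emph{European J. Combin.} 6 (1985), 383--406.

\end{thebibliography}

\end{document}
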